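\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tc}{\tilde{c}}
\newcommand{\PoS}{\mathit{PoS}}

\begin{document}

\title{A short proof of the tradeoff between payments and the Price of Stability in Group Formation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the group formation game of Anshelevich and Zhu, in which agents pay to join facilities, share the cost of opening them, and are penalized for being separated from each other. Their main theorem relates the Price of Stability ($\PoS$) of an instance to the total payment $\Delta$ that makes the social optimum $s^*$ stable: $\frac{\Delta}{c(s^*)}\le 1-\frac25\PoS$. We give a short, self-contained proof. The key observation is that no agent needs to be paid more than half of its connection cost. The theorem then follows by averaging the potentials of two assignments: $s^*$, and the assignment in which everyone plays a best response to $s^*$. With one more inequality we also determine the exact tradeoff, which shows that $\frac25$ can be replaced by $\frac37$ and by nothing larger.
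\end{abstract}

\section{Introduction}

We consider a coordination game introduced by Anshelevich and Zhu \cite{AZ} as a model of Internet Exchange Points. Each agent, for example a service provider, joins at most one facility. It pays a connection cost that depends on the facility, a share of the cost of opening that facility, and a disconnection cost for every agent that it does not meet there. An agent who leaves a facility ignores the harm it does to those who stay. As a result, the assignment $s^*$ of minimum social cost $c(s^*)$ need not be stable.

A coordinator can respond in two ways. It can accept the best stable solution, and lose a factor equal to the Price of Stability ($\PoS$) of the instance. Or it can pay the agents a total of $\Delta$ to remain at $s^*$. The main theorem of \cite{AZ} says that the worse the first option is, the cheaper the second must be:
\begin{equation}\label{eq:main}
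\frac{\Delta}{c(s^*)}\le 1-\frac25\PoS .
\end{equation}

\subsection*{Our Contributions}

Our main contribution is a simpler proof of \eqref{eq:main}, in its full generality and with arbitrary facility costs (Theorem~\ref{thm:main}). The original proof splits the agents into two groups according to the direction of their best responses. It builds three assignments from this split, tracks disconnection costs within and between the groups, and reaches a contradiction by examining first the potentials and then the social costs of all three.

Our proof is direct and uses no split. Moving a single agent shows that its payment is at most half of its connection cost in $s^*$ (Lemma~\ref{lem:half}). So if $\Delta$ is large, little of $c(s^*)$ can be disconnection cost. By the triangle inequality, this disconnection cost bounds the interference between agents when they all take their best responses at once (Lemma~\ref{lem:all}). These two facts give \eqref{eq:main} in one line. We also shorten the treatment of facility costs: a single lemma replaces both the coalitional deviation process of \cite{AZ} and the separate argument for budget balance at $s^*$.

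In Section~\ref{sec:exact}, which is not needed for \eqref{eq:main}, we go on to find the exact tradeoff. It consists of the two segments in Figure~\ref{fig:tradeoff}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=6cm,y=5.5cm]
\fill[gray!15] (1,0)--(1,0.5)--(1.4,0.4)--(2,0)--cycle;
\draw[->] (1,0)--(2.12,0) node[right] {$\PoS$};
\draw[->] (1,0)--(1,0.68) node[above] {$\Delta/c(s^*)$};
\draw[dashed,thick] (1,0.6)--(2,0.2);
\draw[very thick] (1,0.5)--(1.4,0.4)--(2,0);
\draw[dotted] (1,0.4)--(1.4,0.4)--(1.4,0);
\node[below] at (1,0) {$1$};
\node[below] at (1.4,0) {$7/5$};
\node[below] at (2,0) {$2$};
\node[left] at (1,0.4) {$2/5$};
\node[left] at (1,0.5) {$1/2$};
\node[left] at (1,0.6) {$3/5$};
\end{tikzpicture}
\caption{The bound \eqref{eq:main} (dashed) and the exact tradeoff (solid).}
\label{fig:tradeoff}
\end{figure}

\section{Related Work}

Outside payments have been used to stabilize desirable outcomes in coalitional games \cite{Bachrach} and in network design games \cite{ACFK}. For coordination games, Anshelevich and Sekar \cite{AS} show that one can either compute a good approximate equilibrium or stabilize the optimum cheaply. Their agents maximize utility, and there are no facilities to pay for.

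Bounding the Price of Stability through a minimizer of a potential function is a standard method \cite{MS,TW}. Chierichetti, Kleinberg and Oren \cite{CKO} apply it to discrete preference games, which resemble the present game without facility costs. They also compare an agent's own cost with its contribution to the social cost, in which the edge terms count twice. The same comparison underlies Lemma~\ref{lem:half}.

The closest work is \cite{AZ}, which contains the only earlier proof of \eqref{eq:main} that we know. We assume none of its results, but we reuse several of its ideas (numbers refer to the arXiv version). The potential $\Phi$, the quantities $Q_i$, and the idea of closing a facility that its users cannot pay for all come from there. Our Lemmas~\ref{lem:prices} and~\ref{lem:potential} condense their Lemma 5.2.1 and Theorem 4.3. Our assignment $b$ is their $s^0$, and our Lemma~\ref{lem:all} is a weaker form of their Lemma 5.3.3, proved without the split. The assignments $s^+,s^-$ in Section~\ref{sec:exact} are essentially their $s^1,s^2$. What we add is Lemma~\ref{lem:half}, the direct derivation of \eqref{eq:main} from it, and the exact tradeoff.

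\section{Model and Preliminaries}

There are finitely many agents and a finite nonempty set $\mathcal F$ of facilities. An instance specifies connection costs $w(i,f)$, disconnection costs $w(i,j)=w(j,i)$, and facility costs $c(f)$, all non-negative. In an assignment $s$, agent $i$ has a strategy $s_i\in\mathcal F\cup\{\emptyset_i\}$, where $\emptyset_i$ means joining no facility and $w(i,\emptyset_i)=0$. The symbols $\emptyset_i$ are distinct, so two agents who join nothing are disconnected, as in \cite{AZ}. A facility is \emph{open} if it has a user, and \emph{closed} otherwise.

Write $[P]$ for the indicator of a statement $P$. Apart from its share of a facility cost, agent $i$ pays
\[
\tc_i(s)=w(i,s_i)+\sum_{j\ne i}w(i,j)[s_i\ne s_j].
\]
The total facility, connection and disconnection costs are
\[
F(s)=\sum_{f\text{ open in }s}c(f),\qquad C(s)=\sum_i w(i,s_i),\qquad D(s)=\sum_{i<j}w(i,j)[s_i\ne s_j].
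\]
The \emph{social cost} $c$ and the \emph{potential} $\Phi$ are
\[
c=F+\sum_i\tc_i=F+C+2D,\qquad\qquad \Phi=F+C+D.
\]
Note that when only agent $i$ moves, $C+D$ changes by exactly as much as $\tc_i$.

\begin{definition}
Payments $\Delta_i\ge0$ \textbf{stabilize} an assignment $s$ if there are prices $\gamma_i\ge 0$, equal to zero for agents who join no facility, such that:
\begin{enumerate}
\item $\sum_{i:s_i=f}\gamma_i=c(f)$ for every open facility $f$ (budget balance);
\item $\tc_i(s)+\gamma_i-\Delta_i\le\tc_i(s_i',s_{-i})$ for every agent $i$ and every strategy $s_i'\ne s_i$.
\end{enumerate}
The assignment is \textbf{stable} if zero payments stabilize it.
\end{definition}

Fix any assignment $s^*$ minimizing $c$, and let $\Delta$ be the least total payment that stabilizes it. Let $\hat s$ be a stable assignment of least social cost; one exists by Lemma~\ref{lem:potential} below. The Price of Stability of the instance is $\PoS=c(\hat s)/c(s^*)$. We assume $c(s^*)>0$ so that the ratios are defined.

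\subsection{Prices and Payments}

The value to agent $i$ of its current strategy is
\[
Q_i(s)=\min_{s_i'\ne s_i}\tc_i(s_i',s_{-i})-\tc_i(s),
\]
and the second condition above says that $\gamma_i-\Delta_i\le Q_i(s)$. Since prices are non-negative, agent $i$ must be paid at least its \emph{regret} $r_i(s)=\max\{0,-Q_i(s)\}$. This is the amount by which $\tc_i$ falls when $i$ switches to a \emph{best response}, by which we mean a minimizer of $\tc_i(\cdot,s_{-i})$. A closed facility is never better for $i$ than $\emptyset_i$, so we always choose best responses that are not closed facilities.

For the two assignments that matter to us, paying the regrets is also enough.

\begin{lemma}\label{lem:prices}
If $s$ minimizes $c$ or minimizes $\Phi$, then the payments $r_i(s)$ stabilize $s$.
\end{lemma}

\begin{proof}
The assignment $s$ minimizes $F+C+\lambda D$ for some $\lambda\in\{1,2\}$. Let $S$ be the set of users of an open facility $f$. Form $t$ from $s$ by moving every $i\in S$ to a strategy $t_i\ne f$ that attains the minimum in $Q_i(s)$. As above, we can avoid closed facilities, so $F(t)=F(s)-c(f)$.

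Let $I$ be the sum of $w(i,j)$ over unordered pairs inside $S$, and let $J$ be the sum over pairs $i\in S$, $j\notin S$ with $t_i=s_j$. Then
\[
\sum_{i\in S}Q_i(s)=C(t)-C(s)+2I-J\qquad\text{and}\qquad D(t)-D(s)\le I-J.
\]
By the minimality of $s$,
\[
c(f)\le C(t)-C(s)+\lambda(I-J)\le\sum_{i\in S}Q_i(s).
\]
Hence there are budget balanced prices with $0\le\gamma_i\le\max\{0,Q_i(s)\}$ for all $i$. These satisfy $\gamma_i-r_i(s)\le Q_i(s)$.
\end{proof}

\section{Price of Stability}

Lemma~\ref{lem:prices} lets us use the usual potential argument despite the facility costs.

\begin{lemma}\label{lem:potential}
A stable assignment exists, and $c(\hat s)\le2\Phi(s)$ for every assignment $s$.
\end{lemma}

\begin{proof}
Let $t$ minimize $\Phi$. Moving agent $i$ to a best response lowers $C+D$ by $r_i(t)$ and does not raise $F$, so $r_i(t)=0$. By Lemma~\ref{lem:prices}, $t$ is stable. Thus $c(\hat s)\le c(t)\le2\Phi(t)\le2\Phi(s)$.
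\end{proof}

\section{Payments to Stabilize the Optimum}

\subsection{The tradeoff between $\Delta$ and $\PoS$}

\begin{theorem}[Anshelevich and Zhu {\cite[Theorem 5.3]{AZ}}]\label{thm:main}
Every instance satisfies $\frac{\Delta}{c(s^*)}\le1-\frac25\PoS$.
\end{theorem}

For the proof, let $b_i$ be a best response of agent $i$ to $s^*$, and let $b$ be the assignment in which every agent $i$ plays $b_i$. By Lemma~\ref{lem:prices},
\[
\Delta=\sum_i\Delta_i,\qquad\text{where }\ \Delta_i=r_i(s^*)=\tc_i(s^*)-\tc_i(b_i,s^*_{-i}).
\]
We first let one agent move, and then all of them.

\begin{lemma}\label{lem:half}
Every agent has $\Delta_i\le\frac12w(i,s_i^*)$. Consequently, $2D(s^*)\le c(s^*)-2\Delta$.
\end{lemma}

\begin{proof}
Move only agent $i$ from $s_i^*$ to $b_i$. Then $C+D$ falls by $\Delta_i$, $C$ falls by at most $w(i,s_i^*)$, and $F$ does not rise. Since $c=F+2(C+D)-C$ and $s^*$ is optimal,
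\[
0\le c(b_i,s^*_{-i})-c(s^*)\le-2\Delta_i+w(i,s_i^*).
\]
Summing over $i$ gives $2\Delta\le C(s^*)\le c(s^*)-2D(s^*)$.
\end{proof}

\begin{lemma}\label{lem:all}
$\Phi(b)\le c(s^*)-\Delta+D(s^*)$.
\end{lemma}

\begin{proof}
We have $c(s^*)-\Delta=F(s^*)+\sum_i\tc_i(b_i,s^*_{-i})$, that is,
\begin{equation}\label{eq:identity}
c(s^*)-\Delta=F(s^*)+C(b)+\sum_{i<j}w(i,j)\bigl([b_i\ne s_j^*]+[b_j\ne s_i^*]\bigr).
\end{equation}
The lemma follows from $F(b)\le F(s^*)$ and the triangle inequality
\[
[b_i\ne b_j]\le[b_i\ne s_j^*]+[s_j^*\ne s_i^*]+[s_i^*\ne b_j].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $\Phi(s^*)=c(s^*)-D(s^*)$. Lemmas~\ref{lem:potential}, \ref{lem:all} and~\ref{lem:half}, in this order, give
\[
2c(\hat s)\ \le\ \Phi(s^*)+3\Phi(b)\ \le\ 4c(s^*)-3\Delta+2D(s^*)\ \le\ 5c(s^*)-5\Delta .
\]
Dividing by $5c(s^*)$ completes the proof.
\end{proof}

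\subsection{The exact tradeoff}\label{sec:exact}

We now go beyond Theorem~\ref{thm:main} and find the best bound for each value of $\PoS$.

\begin{theorem}\label{thm:exact}
Every instance satisfies
\[
\frac{\Delta}{c(s^*)}\ \le\ \min\Bigl\{\frac{3-\PoS}{4},\ \frac{4-2\PoS}{3}\Bigr\}\ \le\ 1-\frac37\PoS .
\]
For each $p\in[1,2]$, there are instances whose pair $\bigl(\PoS,\frac{\Delta}{c(s^*)}\bigr)$ is arbitrarily close to $\bigl(p,\min\{\frac{3-p}{4},\frac{4-2p}{3}\}\bigr)$. In particular, taking $p=\frac75$, the constant $\frac37$ is best possible.
\end{theorem}

\begin{proof}
\textbf{Upper bounds.} The first term of the minimum comes from the same three lemmas:
\[
c(\hat s)\le2\Phi(b)\le2c(s^*)-2\Delta+2D(s^*)\le3c(s^*)-4\Delta .
\]
For the second term, order the facilities and the symbols $\emptyset_i$ linearly. Define assignments $s^+,s^-$ by $s_i^+=\max\{s_i^*,b_i\}$ and $s_i^-=\min\{s_i^*,b_i\}$. We claim that for all $i\ne j$,
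\begin{equation}\label{eq:pair}
[b_i\ne b_j]+[s_i^+\ne s_j^+]+[s_i^-\ne s_j^-]\ \le\ [s_i^*\ne s_j^*]+2[b_i\ne s_j^*]+2[b_j\ne s_i^*].
\end{equation}
We may assume that the right side is at most 2. Up to exchanging $i$ and $j$, this leaves two cases.

\textbf{Case 1, $b_i=s_j^*$ and $b_j=s_i^*$.} Then $s_i^+=s_j^+$ and $s_i^-=s_j^-$, so both sides equal $[s_i^*\ne s_j^*]$.

\textbf{Case 2, $b_i=s_j^*=s_i^*\ne b_j$.} Then $s_i^+=s_i^-=s_j^*\in\{s_j^+,s_j^-\}$. So the left side is at most 2, and the right side equals 2.

Now multiply \eqref{eq:pair} by $w(i,j)$ and sum over pairs. None of $b,s^+,s^-$ uses a facility that is closed in $s^*$, and $C(s^+)+C(s^-)=C(s^*)+C(b)$. With \eqref{eq:identity}, we get
\[
\Phi(b)+\Phi(s^+)+\Phi(s^-)\le\Phi(s^*)+2\bigl(c(s^*)-\Delta\bigr).
\]
Adding Lemma~\ref{lem:all} and applying Lemma~\ref{lem:potential},
\[
2c(\hat s)\le2\Phi(b)+\Phi(s^+)+\Phi(s^-)\le4c(s^*)-3\Delta,
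\]
which gives the second term. The average of the two terms with weights $\frac47$ and $\frac37$ is $1-\frac37\PoS$.

\medskip
\textbf{Tightness.} Choose $0\le x<\frac13$ and $1+x<a<2-2x$. Take two facilities $f_1,f_2$ of cost 0 and four agents $1,2,1',2'$. Set $w(1,2)=x$, and for $k=1,2$ set
\[
w(k,k')=1,\qquad w(k,f_k)=a,\qquad w(k',f_{3-k})=5.
\]
All other costs are 0. Placing $k$ and $k'$ at $f_k$ for both $k$ has social cost $2a+2x<4$. So an assignment with some $k'$ at $f_{3-k}$ is not optimal. It is not stable either, since $k'$ would rather join nothing.

In every other assignment, an agent $k\in\{1,2\}$ who is not at $f_k$ is separated from $k'$. If both such agents $k$ are at $f_k$, the social cost is at least $2a+2x$. If exactly one is, it is at least $a+2>2a+2x$. If neither is, then agents 1 and 2 are also separated, and the social cost is exactly $4+2x$. Hence the placement above is the optimum $s^*$.

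At $s^*$, agent $k'$ has cost 0. Agent $k$ has cost $a+x$, and its best response $f_{3-k}$ costs 1. Therefore $\Delta=2(a+x-1)$. No stable assignment has $k$ at $f_k$, because joining nothing costs $1+x<a$. Therefore $c(\hat s)=4+2x$, and
\[
\PoS=\frac{2+x}{a+x},\qquad\qquad\frac{\Delta}{c(s^*)}=\frac{a+x-1}{a+x}.
\]
As $a\to2-2x$, this pair tends to $(p,\frac{3-p}{4})$ with $p=\frac{2+x}{2-x}$, which ranges over $[1,\frac75)$. As $a\to1+x$, it tends to $(p,\frac{4-2p}{3})$ with $p=\frac{2+x}{1+2x}$, which ranges over $(\frac75,2]$. Letting $x\to\frac13$ gives the remaining point $(\frac75,\frac25)$.
\end{proof}

\end{document}
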